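\documentclass[reqno]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}{Proposition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Gaussian polarization by counting zeros]{Gaussian polarization of periodic configurations by counting zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    Faulhuber and Steinerberger showed that, among $1$-periodic sets $\Gamma \subset \R$ with $n$ points per period, exactly the equispaced ones maximize
    $$ \min_{x \in \R} \sum_{\gamma \in \Gamma} e^{-\pi \alpha (x-\gamma)^2}, $$
    provided that $n$ is large in terms of $\alpha$. We give a short, self-contained proof which replaces all estimates by a count of zeros. It works for every $n \geq 1$ and every $\alpha > 0$, and it allows the points to carry weights.
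\end{abstract}

\subjclass[2020]{52C25, 41A55, 30C15}
\keywords{equispaced points, Gaussian, polarization, rule of signs, theta function}

\maketitle

\section{Introduction and main result}\label{sec:intro}
Let $\alpha > 0$ and let $\Gamma = \bigcup_{j=1}^n (\Z + x_j)$, where $x_1, \dots, x_n$ are distinct points of $\T = \R/\Z$. How should these points be placed in order to make the smallest value of
$$ p_\alpha(x) = \sum_{\gamma \in \Gamma} e^{-\pi \alpha (x-\gamma)^2} $$
as large as possible? The question can equally be asked for
$$ f_\alpha(x) = \sum_{j=1}^n \theta_\alpha(x-x_j), \qquad \text{where} \qquad \theta_\alpha(x) = \sum_{m \in \Z} e^{-\pi \alpha m^2} e^{2 \pi i m x}, $$
because Poisson summation gives $f_\alpha = \alpha^{-1/2} p_{1/\alpha}$.

Faulhuber and Steinerberger \cite{FauSte24} proved that for $n \geq N(\alpha)$ the optimal configurations are precisely the equispaced ones, that is, the translates of $\frac1n \Z$. They also settled $n = 2$ for all $\alpha$ and left open whether the restriction on $n$ can be removed in general. We prove their theorem without that restriction. The problem becomes easier if one lets the weights of the points vary along with their positions.

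\begin{thm}[Main Result]
    Let $\alpha > 0$ and $n \geq 1$. For all $x_1, \dots, x_n \in \T$ and all weights $w_1, \dots, w_n \geq 0$ with sum $1$,
    $$ \min_{x \in \T} \sum_{j=1}^n w_j \, \theta_\alpha(x-x_j) \leq \min_{x \in \T} \frac1n \sum_{j=1}^n \theta_\alpha\Big(x - \frac jn\Big), $$
    with equality if and only if the points are equispaced and all weights equal $1/n$. In particular, among $1$-periodic configurations of density $n$, each of the quantities $\min_x p_\alpha(x)$ and $\min_x f_\alpha(x)$ is largest exactly for the equispaced configurations.
\end{thm}

The last sentence is the case $w_j = 1/n$, used with $1/\alpha$ for $p_\alpha$ and with $\alpha$ for $f_\alpha$.

The argument in \cite{FauSte24} first shows, through an $L^1$-estimate and the Fej\'er kernel, that an optimal configuration is exponentially close to being equispaced. It then excludes small perturbations by splitting the Fourier series into four parts, whose sizes are compared using a Poincar\'e inequality and the discrete Fourier transform. The proof given here needs neither the location nor the size of the minimum. Its one tool is a bound on the number of zeros of a Gaussian convolution, which we derive from the argument principle.

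\section{Related results}\label{sec:results}

\subsection{Polarization on the circle}
Ambrus, Ball, and Erd\'elyi \cite{AmbBalErd13} showed that equispaced points have maximal polarization for the inverse square potential. Hardin, Kendall, and Saff \cite{HarKenSaf13} extended this to all non-increasing convex functions of geodesic distance, a class which does not contain $\theta_\alpha$. The companion problem of minimizing $\max_x f_\alpha(x)$ was solved in \cite{FauSte24} by means of the universal optimality theorem of Cohn and Kumar \cite{CohKum07}. We recover that result directly in \S \ref{sec:max}.

\subsection{Rules of signs}
Our Lemma \ref{lem:zeros} is a form of the classical principle, due to Sturm and P\'olya, that heat flow does not create zeros; see P\'olya \cite{Pol33} and, for variation diminishing kernels on the circle, Mairhuber, Schoenberg, and Williamson \cite{MaiSchWil59}. The proof we include imitates Laguerre's proof of Descartes' rule of signs \cite[Part~V, Chap.~1]{PolSze76}, with the derivative replaced by a shift in the imaginary direction. P\'olya \cite{Pol26} already used such shifts to control real zeros, and Gr\"ochenig, Romero, and St\"ockler \cite{GroRomSto18} used them to count zeros of sums of Gaussians.

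\subsection{Optimal quadrature}
The earlier work closest in method concerns the optimality of the rectangle rule for periodic functions. For Sobolev classes this is due to Motornyi, Ligun, and Zhensykbaev; see the survey \cite{Zhe81}. Nguyen Thi Thieu Hoa \cite{Ngu87} proved it for classes defined by variation diminishing kernels, and Babenko \cite{Bab87} treated rearrangement invariant classes. By duality, these results minimize the distance from a weighted sum of translates of a kernel to the constants. Polarization is a one-sided problem of the same kind, and the inequality in our theorem may well be obtainable from that theory as a limiting case. We use none of its theorems, but we owe to it the strategy: free the weights, write down the first-order conditions, and compare an extremal function with its own translate by counting zeros.

\section{Notation and remarks}\label{sec:notation}

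\subsection{Measures and potentials}
Fix $\alpha > 0$ and put $g(z) = \alpha^{-1/2} e^{-\pi z^2/\alpha}$. Then $\int_\R g = 1$ and, by Poisson summation, $\theta_\alpha(x) = \sum_{m \in \Z} g(x-m) > 0$. All measures below are real and locally finite on $\R$, and they are periodic or antiperiodic, meaning that translation by $1$ multiplies them by $+1$ or by $-1$. For such a measure $\sigma$, the function
$$ (g * \sigma)(z) = \int_\R g(z-y) \, d\sigma(y) $$
is entire, real on $\R$, and periodic or antiperiodic along with $\sigma$. We identify sets and measures on $\T$ with their periodic lifts to $\R$. Thus, for $c \in \R$,
$$ \mu = \sum_{j} w_j \delta_{x_j} \qquad \text{gives} \qquad g * (\mu - c \, dx) = \sum_j w_j \, \theta_\alpha(\cdot - x_j) - c. $$
For a finite non-empty set $X \subset \T$, let $\gap(X)$ be the smallest distance between two distinct points of its lift. Clearly $\gap(X) \leq 1/|X|$, with equality exactly when $X$ is equispaced. We call a function \emph{level on $X$} if it takes the same value at all points of $X$ and its derivative vanishes at all of them.

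\subsection{Zeros}
For a periodic or antiperiodic entire function $H$, let $Z(H)$ be the number of its zeros in $[0,1)$, counted with multiplicity, where $Z(0) = \infty$. For such functions,
\begin{equation}\label{eq:limit}
    Z(H_t) \geq N \ \text{ and } \ H_t \to H \text{ locally uniformly in } \C \quad \Longrightarrow \quad Z(H) \geq N.
\end{equation}
Indeed, if $H \not\equiv 0$, take a rectangle $[b,b+1] \times [-\varepsilon, \varepsilon]$ which contains only real zeros of $H$ and has none on its boundary. By Rouch\'e's theorem, $H_t$ eventually has exactly $Z(H)$ zeros in it.

\section{Proof of the Main Result}\label{sec:proof}
Let $\mathcal{M}_n$ be the set of probability measures on $\T$ supported on at most $n$ points. The quantity $\min (g * \mu)$ is continuous in the points and weights, so it attains its maximum on $\mathcal{M}_n$ by compactness. We must show that every maximizer is uniform on $n$ equispaced points. There are three steps.
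\begin{enumerate}
    \item \S \ref{sec:zeros} bounds the number of zeros of $g * \sigma$.
    \item \S \ref{sec:dual} pairs a maximizer with a second positive measure, with equally many atoms, so that the potential of each is level on the support of the other.
    \item \S \ref{sec:gap} shows that whichever of the two measures has the smaller gap is invariant under translation by that gap.
\end{enumerate}

\subsection{Counting zeros}\label{sec:zeros}

\begin{lemma}\label{lem:zeros}
    Let $\sigma \neq 0$ be a periodic measure and let $A \subset \T$ be finite, possibly empty. If $\sigma \geq 0$ outside $A$, or if $\sigma \leq 0$ outside $A$, then $Z(g * \sigma) \leq 2|A|$.
\end{lemma}

\begin{proof}
    Write $S_a(y) = \sin \pi (y-a)$ for $a \in \R$. We claim that every periodic or antiperiodic measure $\rho$ satisfies
    \begin{equation}\label{eq:step}
        Z(g * \rho) \leq Z\big(g * (S_a \rho)\big) + 1.
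    \end{equation}
    This implies the lemma. Indeed, we may assume that $\sigma$ does not vanish outside $A$, since otherwise we can delete from $A$ one atom of $\sigma$. Then $\sigma' = \big(\prod_{a \in A} S_a^2\big) \sigma$ is non-zero and of one sign, so $Z(g * \sigma') = 0$. Now apply \eqref{eq:step} $2|A|$ times.

    To prove \eqref{eq:step}, let $H = g * \rho$ and consider, for $t > 0$, the entire function
    $$ K_t(z) = \frac{1}{2i} \Big( e^{i \pi (z-a)} H(z+it) - e^{-i \pi (z-a)} H(z-it) \Big). $$
    The identity $g(u \pm i\alpha/2) = e^{\pi \alpha/4} e^{\mp i \pi u} g(u)$ shows that
    $$ K_{\alpha/2} = e^{\pi \alpha/4} \, g * (S_a \rho). $$
    If $H \equiv 0$, both sides of \eqref{eq:step} are therefore infinite. Otherwise, for all but countably many $t>0$, the function $H$ has no zeros on the lines $\im z = \pm t$. Fix such a $t$, choose $b$ so that $H$ has no zeros on the boundary of $[b,b+1] \times [-t,t]$, and let $N \geq Z(H)$ be the number of zeros inside. In the argument principle the vertical sides cancel, as $H'/H$ is periodic, and the horizontal sides contribute equally, as $H(\bar z) = \overline{H(z)}$. Hence the argument of $H(x+it)$ changes by $-\pi N$ as $x$ runs from $b$ to $b+1$, and that of $e^{i\pi(x-a)} H(x+it)$ changes by $-\pi (N-1)$. The imaginary part of the latter function, which is $K_t(x)$, thus vanishes at least $N-1$ times in $[b,b+1)$. So $Z(K_t) \geq Z(H) - 1$, and \eqref{eq:step} follows from \eqref{eq:limit} as $t \to \alpha/2$.
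\end{proof}

\subsection{The dual configuration}\label{sec:dual}
The second measure consists of the Lagrange multipliers of the problem.

\begin{lemma}\label{lem:dual}
    Let $\mu \in \mathcal{M}_n$ be a maximizer, let $X$ be its support, and let $Y \subset \T$ be the set where $g * \mu$ attains its minimum. Then $|Y| = |X|$, and there is a positive measure $\nu$ with support $Y$ such that $g * \nu$ is level on $X$.
\end{lemma}

\begin{proof}
    Write $\mu = \sum_{j=1}^k w_j \delta_{x_j}$ with $k = |X|$ and $w_j > 0$, and let $M = \min (g * \mu)$. Every point of $Y$ is a multiple zero of $g * (\mu - M \, dx)$, so $|Y| \leq k$ by Lemma \ref{lem:zeros}.

    Let $a, b \in \R^k$ with $\sum_j a_j = 0$. For small $\varepsilon > 0$, the weights $w_j + \varepsilon a_j$ and the points $x_j + \varepsilon b_j / w_j$ define a measure $\mu_\varepsilon \in \mathcal{M}_n$. Since $\theta_\alpha$ is even, we have, uniformly on $\T$,
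    $$ g * \mu_\varepsilon = g * \mu + \varepsilon W + \mathcal{O}(\varepsilon^2), \qquad W(y) = \sum_{j=1}^k \big( a_j \theta_\alpha(x_j - y) + b_j \theta_\alpha'(x_j - y) \big). $$
    No such $W$ equals $1$ on all of $Y$. Otherwise $W > 1/2$ on an open neighborhood of $Y$, outside of which $g * \mu - M$ has a positive lower bound, and we would get $\min (g * \mu_\varepsilon) > M$ for small $\varepsilon$.

    The restrictions $W|_Y$ therefore form a proper subspace of $\R^Y$, so there is a real measure $\nu \neq 0$ on $Y$ which annihilates all of them. For $G = g * \nu$ this says
    $$ \sum_{j=1}^k \big( a_j G(x_j) + b_j G'(x_j) \big) = 0 \qquad \text{whenever} \quad \sum_{j=1}^k a_j = 0. $$
    Hence $G$ is level on $X$. Replacing $\nu$ by $-\nu$ if necessary, we may assume that its value $c$ on $X$ is non-negative. Let $A \subset Y$ be the set of positive atoms of $\nu$. The measure $\nu - c \, dx$ is non-zero, and it is non-positive outside $A$, so Lemma \ref{lem:zeros} gives
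    $$ 2k \leq Z(G - c) \leq 2|A| \leq 2|Y| \leq 2k. $$
    Thus $A = Y$ and $|Y| = k$.
\end{proof}

\subsection{Shifting by the smallest gap}\label{sec:gap}

\begin{lemma}\label{lem:gap}
    Let $X, Y \subset \T$ have $k \geq 1$ points each, and let $\mu$ be a positive measure with support $X$ such that $g * \mu$ is level on $Y$. If $\gap(X) \leq \gap(Y)$, then $X$ is equispaced and all atoms of $\mu$ have the same mass.
\end{lemma}

\begin{proof}
    Let $c$ be the value of $g * \mu$ on $Y$ and put $U = g * \mu - c$. By Lemma \ref{lem:zeros}, $Z(U) \leq 2k$. So the points of $Y$ are zeros of order exactly two and there are no other real zeros. Consequently, $U$ has one strict sign on $\T \setminus Y$.

    Let $s = \gap(X)$ and let $\mu_s$ be the translate of $\mu$ by $s$, which has support $X + s$. Pick $\xi \in X \cap (X+s)$ and choose $\lambda > 0$ so that $\mu - \lambda \mu_s$ has no atom at $\xi$. Consider
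    $$ H_t(x) = U(x) - \lambda \, U(x-t). $$
    For $0 < t < s \leq \gap(Y)$ the points of $Y$ and $Y + t$ interlace,
    $$ y_1 < y_1 + t < y_2 < \dots < y_k < y_k + t < y_1 + 1. $$
    Since $H_t(y_j) = -\lambda U(y_j - t)$ and $H_t(y_j + t) = U(y_j + t)$, the sign of $H_t$ alternates strictly along this list. Hence $Z(H_t) \geq 2k$, and \eqref{eq:limit} yields $Z(H_s) \geq 2k$.

    On the other hand,
    $$ H_s = g * \sigma, \qquad \text{where} \qquad \sigma = \mu - \lambda \mu_s - (1-\lambda) c \, dx. $$
    If $(1-\lambda) c \geq 0$, then $\sigma \leq 0$ outside $X \setminus \{\xi\}$. Otherwise $\sigma \geq 0$ outside $(X+s) \setminus \{\xi\}$. Both sets have only $k-1$ points, so Lemma \ref{lem:zeros} forces $\sigma = 0$. Taking atomic parts gives $\mu = \lambda \mu_s$, and comparing masses gives $\lambda = 1$. Thus each atom of $\mu$ is followed, at the smallest possible distance $s$, by an atom of equal mass.
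\end{proof}

\subsection{Conclusion}\label{sec:conclusion}
Let $\mu$ be a maximizer, take $X$, $Y$, $\nu$ from Lemma \ref{lem:dual}, and let $k = |X| = |Y| \leq n$. Then $g * \mu$ is level on $Y$ and $g * \nu$ is level on $X$. If we had $\gap(Y) < \gap(X)$, then Lemma \ref{lem:gap}, applied to $\nu$ with $X$ and $Y$ interchanged, would give $\gap(Y) = 1/k \geq \gap(X)$, a contradiction. So the lemma applies to $\mu$, which is therefore uniform on $k$ equispaced points.

It remains to see that $k = n$. From the Fourier series we read off, for $\beta, \eta > 0$,
$$ \frac1k \sum_{j=1}^k \theta_\alpha\Big(x - \frac jk\Big) = \theta_{k^2 \alpha}(kx) \qquad \text{and} \qquad \theta_{\beta + \eta}(x) = \int_0^1 \theta_\beta(x-y) \, \theta_\eta(y) \, dy. $$
As $\theta_\eta$ is positive with mean $1$ and $\theta_\beta$ is not constant, the second identity implies
\begin{equation}\label{eq:monotone}
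    \min \theta_\beta < \min \theta_{\beta+\eta} \qquad \text{and} \qquad \max \theta_{\beta+\eta} < \max \theta_\beta.
\end{equation}
So $\min \theta_{k^2\alpha}$ increases strictly with $k$, and maximality forces $k = n$. Every maximizer is thus a translate of $\frac1n \sum_{j=1}^n \delta_{j/n}$. Since a maximizer exists and translation does not affect the minimum, the theorem follows. \qed

\section{Minimizing the maximum}\label{sec:max}
The same argument solves the companion problem, with no appeal to universal optimality. The case of equal weights is \cite[Proposition~1.1]{FauSte24}.

\begin{prop}
    For all $\alpha > 0$ and $n \geq 1$, the minimizers of $\max (g * \mu)$ over $\mu \in \mathcal{M}_n$ are exactly the uniform measures on $n$ equispaced points.
\end{prop}

\begin{proof}
    A minimizer $\mu$ exists by compactness. In the proof of Lemma \ref{lem:dual}, let $M$ be the maximum of $g * \mu$ and let $Y$ be the set where it is attained. Now no $W$ equals $-1$ on all of $Y$, since that would give $\max (g * \mu_\varepsilon) < M$ for small $\varepsilon$. The rest of that proof is unchanged. We conclude as in \S \ref{sec:conclusion}, using the second inequality in \eqref{eq:monotone}.
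\end{proof}

\begin{thebibliography}{99}

\bibitem{AmbBalErd13}
G.~Ambrus, K.~M.~Ball, and T.~Erd\'elyi, \emph{Chebyshev constants for the unit circle}, Bull. Lond. Math. Soc. \textbf{45} (2013), 236--248.

\bibitem{Bab87}
V.~F.~Babenko, \emph{Approximations, widths and optimal quadrature formulae for classes of periodic functions with rearrangement invariant sets of derivatives}, Anal. Math. \textbf{13} (1987), 281--306.

\bibitem{CohKum07}
H.~Cohn and A.~Kumar, \emph{Universally optimal distribution of points on spheres}, J. Amer. Math. Soc. \textbf{20} (2007), 99--148.

\bibitem{FauSte24}
M.~Faulhuber and S.~Steinerberger, \emph{Maximal polarization for periodic configurations on the real line}, Int. Math. Res. Not. IMRN (2024); arXiv:2305.01532.

\bibitem{GroRomSto18}
K.~Gr\"ochenig, J.~L.~Romero, and J.~St\"ockler, \emph{Sampling theorems for shift-invariant spaces, Gabor frames, and totally positive functions}, Invent. Math. \textbf{211} (2018), 1119--1148.

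\bibitem{HarKenSaf13}
D.~P.~Hardin, A.~P.~Kendall, and E.~B.~Saff, \emph{Polarization optimality of equally spaced points on the circle for discrete potentials}, Discrete Comput. Geom. \textbf{50} (2013), 236--243.

\bibitem{MaiSchWil59}
J.~C.~Mairhuber, I.~J.~Schoenberg, and R.~E.~Williamson, \emph{On variation diminishing transformations on the circle}, Rend. Circ. Mat. Palermo (2) \textbf{8} (1959), 241--270.

\bibitem{Ngu87}
Nguyen Thi Thieu Hoa, \emph{Best quadrature formulas and methods of reconstructing functions defined by variation diminishing kernels}, Math. USSR-Sb. \textbf{58} (1987), 101--117.

\bibitem{Pol26}
G.~P\'olya, \emph{Bemerkung \"uber die Integraldarstellung der Riemannschen $\xi$-Funktion}, Acta Math. \textbf{48} (1926), 305--317.

\bibitem{Pol33}
G.~P\'olya, \emph{Qualitatives \"uber W\"armeausgleich}, Z. Angew. Math. Mech. \textbf{13} (1933), 125--128.

\bibitem{PolSze76}
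G.~P\'olya and G.~Szeg\H{o}, \emph{Problems and Theorems in Analysis II}, Springer, 1976.

\bibitem{Zhe81}
A.~A.~Zhensykbaev, \emph{Monosplines of minimal norm and the best quadrature formulae}, Russian Math. Surveys \textbf{36} (1981), no.~4, 121--180.

\end{thebibliography}

\end{document}
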